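\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cren}{\mathcal R_{\mathrm{cyl}}}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ang}{\operatorname{ang}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Bi-cubic renormalization]{A direct proof of renormalization hyperbolicity for bi-cubic circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

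\begin{abstract}
We give a new proof of Yampolsky's convergence and hyperbolicity theorems for renormalization of analytic circle homeomorphisms with two cubic critical points. Both are deduced from one estimate on the conjugacy between two such maps. The only a priori bound we quote is the Herman--\'Swi\c{a}tek theorem.
\end{abstract}
\maketitle

\section{Introduction}

This paper reproves the main result of Yampolsky \cite{Ya3} on \emph{bi-cubic} circle maps. For each periodic combinatorial type, renormalization has a periodic point which attracts all analytic maps of that type (Theorem~\ref{main1}). This point is hyperbolic, with two unstable directions (Theorem~\ref{main2}).

The proof in \cite{Ya3} constructs holomorphic commuting pairs, excludes invariant line fields using Zakeri's Blaschke products, and invokes rigidity of towers. It then builds the stable manifold with the help of the unicritical theory, and finds the unstable directions with cone fields. The extensions to bounded type in \cite{ESY,EY} rest on the same foundation. In \cite{GY} convergence is proved without Blaschke products, but still through holomorphic pairs.

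We use none of these tools. Everything follows from Theorem~\ref{rigid}: the conjugacy between two maps whose types nearly agree is nearly linear at small scales, with a power rate. The reason is that a cubic critical point gives a local rotational symmetry of order three. Each such symmetry makes a weighted mean of $\bar\partial H$ vanish, where $H$ is a quasiconformal extension of the conjugacy, and an $L^2$ argument converts this into a rate. Because the types need only agree approximately, the estimate also excludes neutral eigenvalues. The unstable directions are then counted topologically.

Several ingredients are adapted from earlier work. Section~\ref{sec:bounds} uses Sullivan's Poincar\'e neighborhoods, in the approximate form of \cite{dFdM}, and the ``good angle'' and cube root scheme of \cite{Ya1}; a different simplification of complex bounds, for unimodal maps, is in \cite{Le}. Proposition~\ref{pull} is a variant of the pull-back argument (cf.~\cite{dF}). Proposition~\ref{inflex} is a finite-depth form of McMullen's inflexibility theorem \cite{McM}, with a different proof. Hyperbolicity was derived from rigidity by other means in \cite{Ly,Sm}. Cylinder renormalization is due to Yampolsky \cite{Ya2}; we construct the cylinder by Kneser's method \cite{Kn}.

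\section{Preliminaries}

\subsection{Bi-cubic maps and commuting pairs}
A \emph{bi-cubic map} $g$ is an orientation-preserving analytic homeomorphism of $\RR/\ZZ$ with exactly two critical points, $0$ and $c_g$, both cubic. We identify $g$ with its lift to $\RR$.

We use analytic commuting pairs $\zeta=(\eta,\xi)$ as in \cite{Ya3}, but reflected so that $\xi(0)=-1$. Thus $\eta$ and $\xi$ are increasing maps defined near $[-1,0]$ and $[0,\eta(0)]$ respectively. They commute near their common critical point $0$, and $\xi\eta(0)\in[-1,0]$. The \emph{renormalization} $\cR\zeta$ is the pair $(\eta^r\circ\xi,\eta)$, linearly rescaled to restore the normalization; here $r$ is the largest integer with $\eta^r(-1)\le0$. A circle map $g$ is treated as the pair $(g,x-1)$. If $p_n/q_n$ are the convergents of its rotation number $\rho(g)$, then $\cR^ng$ is the pair
$$(g^{q_n}-p_n,\ g^{q_{n-1}}-p_{n-1})$$
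written in the coordinate $x/\lambda_n$, where $\lambda_n=\lambda_n(g)=p_{n-1}-g^{q_{n-1}}(0)$.

Let $I_\zeta=[\xi\eta(0),\eta(0)]$, and let $F_\zeta$ equal $\eta$ to the left of $0$ and $\eta\circ\xi$ to the right. A \emph{gluing chart} is an increasing analytic diffeomorphism $\Phi$, defined near $I_\zeta$, with $\Phi(0)=0$ and $\Phi\circ\xi=\Phi-1$ near $\eta(0)$. Such charts exist whenever $\xi'(\eta(0))\ne0$. The analytic circle map $g=\Phi\circ F_\zeta\circ\Phi^{-1}$ is called a \emph{gluing} of $\zeta$. For large $n$,
\begin{equation}\label{germ}
\cR^ng=\Phi_n\circ\cR^n\zeta\circ\Phi_n^{-1},
\end{equation}
where $\Phi_n$ is the linear rescaling of the germ of $\Phi$ at $0$ which fixes $-1$. On bounded sets $\Phi_n=\mathrm{id}+O(\lambda_n)$.

\subsection{Periodic combinatorial types}
If $\rho(g)$ is irrational, the \emph{type} of $g$ is $(\rho(g),a(g))$, where $a(g)$ is the invariant measure of the arc $[0,c_g]$. The type of a pair is that of its gluings.

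Let $g$ have type $(\rho,a)$ and distinct critical orbits, that is, $a\notin\ZZ+\rho\ZZ$. The map $F_{\cR^ng}$ is the first return map of $g$ to an arc of measure $|\theta_n|$, where $\theta_n=p_{n-1}-q_{n-1}\rho$. Hence $\cR^ng$ has type $(G^n(\rho),a_n)$, where $G$ is the Gauss map and
\begin{equation}\label{type}
a_n\equiv(a-k\rho-p)/\theta_n \pmod 1 .
\end{equation}
The integers $k$, $p$ record the first entry of the backward orbit of $c_g$ into the arc. They do not change when $a$ is perturbed.

The type $\cC=(\rho,a)$ is \emph{periodic with period $m$} if the critical orbits are distinct and $\cR^mg$ again has type $\cC$. We fix such a type throughout. Then $\rho$ is a quadratic irrational, and $a\in\QQ(\rho)$ by \eqref{type}. So $Qa\in\ZZ+\rho\ZZ$ for some integer $Q\ge1$. Since $\rho$ is badly approximable, there are $c,C>0$ such that for all $t\ge1$, modulo $1$:
\begin{enumerate}
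\item[(A1)] the points $j\rho$ and $a+j\rho$, $|j|\le t$, are $c/t$-separated;
\item[(A2)] the points $j\rho$, $0\le j<t$, are $C/t$-dense.
\end{enumerate}

\subsection{Real \emph{a priori} bounds}
We quote the following from \cite{He1,Sw}; for the uniformity see \cite{He2,Ch}.

\begin{thm}[Herman--\'Swi\c{a}tek]\label{HS}
Let $\cF$ be a family of analytic circle homeomorphisms, holomorphic in a common strip and compact under uniform convergence there. Suppose they all have the same rotation number $\rho$ of bounded type. Then each $g\in\cF$ is linearized by a circle homeomorphism $\varphi_g$,
$$g(\varphi_g(x))=\varphi_g(x+\rho),\qquad \varphi_g(0)=0,$$
and the maps $\varphi_g$ are uniformly quasisymmetric.
\end{thm}

From now on $f$ is a map of type $\cC$, and $\cF\ni f$ is such a family consisting of bi-cubic maps. The number $a(g)=\varphi_g^{-1}(c_g)$ is continuous on $\cF$ and may differ from $a$. The letters $c,C$ denote positive constants which depend only on $\cC$ and $\cF$ and may change from line to line. Standard facts on quasiconformal maps can be found in \cite{AIM,LV}.

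Extend $\varphi_g$ to a real-symmetric $K_0$-quasiconformal map of $\CC$ commuting with $z+1$, and put
$$d(z,z')=d_g(z,z')=|\varphi_g^{-1}(z)-\varphi_g^{-1}(z')|,\qquad y(z)=d(z,\RR).$$
On the real line $g$ is an isometry of $d$. The $d$-ball $D(z,\delta)$ lies between two Euclidean disks about $z$ of comparable radii, and for $\delta'\le\delta$
\begin{equation}\label{qs}
c\,(\delta'/\delta)^{K_0}\le\frac{\diam D(z,\delta')}{\diam D(z,\delta)}\le C\,(\delta'/\delta)^{1/K_0}.
\end{equation}
We use this freely to pass between $d$ and the Euclidean metric. Diameters and lengths $|J|$ are Euclidean unless stated otherwise.

\subsection{The renormalization theorems}

\begin{thm}\label{main1}
Let $\cC$ be a periodic type with period $m$. There is an analytic pair $\zeta_*$ of type $\cC$ with $\cR^m\zeta_*=\zeta_*$. For every analytic pair $\zeta$ of type $\cC$, the pairs $\cR^{mj}\zeta$ converge to $\zeta_*$ uniformly, at an exponential rate.
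\end{thm}

In \S\ref{sec:cyl} we attach a canonical gluing chart $\Phi_\zeta$ to pairs $\zeta$ near $\zeta_*$. Write $\Gamma\zeta=\Phi_\zeta\circ F_\zeta\circ\Phi_\zeta^{-1}$ and $f_*=\Gamma\zeta_*$.

\begin{thm}\label{main2}
The bi-cubic maps which are holomorphic in a strip $U$ and continuous in $\overline U$ form a Banach manifold $\bB_U$, whose topology is that of uniform convergence. If $U$ is thin and $N$ is a large multiple of $m$, then:
\begin{enumerate}
\item $\cren g=\Gamma(\cR^Ng)$ is an analytic operator from a neighborhood of $f_*$ in $\bB_U$ to $\bB_U$, with compact derivative;
\item $f_*$ is a hyperbolic fixed point of $\cren$, with a two-dimensional unstable subspace;
\item near $f_*$, the local stable manifold coincides with the set $S_*$ of maps of type $\cC$, which is thus an analytic submanifold of codimension two.
\end{enumerate}
\end{thm}

\section{Complex \emph{a priori} bounds}\label{sec:bounds}

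\subsection{Inverse branches}
Let $g\in\cF$. Near a critical point $g=v+u^3$, with $u$ conformal and real-symmetric. The set $g^{-1}(\RR)$ cuts a neighborhood of that point into six closed \emph{sectors}. Away from the critical points, the sectors are the two closed half-planes.

A \emph{local branch at} $x\in\RR$ is a continuous right inverse of $g$ which sends $g(x)$ to $x$, defined on a closed upper or lower half-disk of fixed small radius about $g(x)$. Its image lies in one sector. Write $x_j=g^j(x)$. A \emph{branch of $g^{-t}$ at $x$} is a composition of local branches at $x_{t-1},\dots,x_0$.

We always have $|u^3-u_0^3|\le C|u-u_0|(|u_0|+|u-u_0|)^2$. The two sides are comparable if $u$ and $u_0$ are both real or lie in a common sector. Comparing $z$ with a real point at the same distance from $x$, we get for $z$ near $x$
\begin{equation}\label{lip}
\begin{aligned}
d(gz,gx)&\le C_1\,d(z,x),\\
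d(z,x)&\le C_1\,d(gz,gx)\quad\text{if $z$ and $x$ share a sector.}
\end{aligned}
\end{equation}

\begin{thm}\label{bounds}
There are $\delta_0,L>0$ such that for all $g\in\cF$, $x\in\RR$ and $t\ge1$, every branch $\psi$ of $g^{-t}$ at $x$ is defined on a closed half of $D(x_t,\delta_0)$, and
$$d(\psi(z),x)\le\min\bigl(L/t,\ C_1^t\,d(z,x_t)\bigr).$$
\end{thm}

In particular, a backward orbit which starts close to the real orbit stays close to it, uniformly in $t$.

\subsection{Poincar\'e neighborhoods}
Let $\ang(z,J)$ be the angle under which a real interval $J$ is seen from $z$. The set $\{\ang(z,J)>\alpha\}$ is a Poincar\'e neighborhood of $J$, of diameter at most $C|J|/\alpha$.

\begin{lem}\label{schwarz}
Given $M,\alpha_0>0$, the following holds for small $\delta$. Let $J$ have $d$-length $\delta$, let $s\le M/\delta$, and suppose $g^s$ has no critical point in $J$. Then for $\alpha\in[\alpha_0,\pi/2]$ the branch of $g^{-s}$ along $J$ maps $\{\ang(z,g^sJ)>\alpha\}$ univalently into $\{\ang(z,J)>\alpha/2\}$.
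\end{lem}

\begin{proof}
Each local branch is a conformal map $\chi$ of a disk of fixed size, possibly preceded by a cube root. The cube root preserves $\HH$ and is real on the interval, so by the maximum principle it does not decrease the angle.

The function $S(z,w)=\log\frac{\chi(z)-\chi(w)}{z-w}$ is holomorphic, and real for real arguments. So $\chi$ changes the angle of an interval $[b,b']$ by
$$|\Im(S(z,b)-S(z,b'))|\le C|b-b'|\,|\Im z|.$$
As long as the angle exceeds $\alpha/2$, the next branch is defined and the total loss is at most $C\alpha^{-1}\sum_i|g^iJ|^2$. By (A1), $\sum_i|g^iJ|\le C(1+M)$, while $\max_i|g^iJ|\to0$ with $\delta$. So the loss is less than $\alpha/2$.
\end{proof}

\begin{lem}\label{forward}
There are $c,C$ such that for $x\in\RR$, $s\ge1$ and $z\in D(x,c/s)$:
\begin{enumerate}
\item[(a)] $d(g^jz,x_j)\le C\,d(z,x)$ for $j\le s$;
\item[(b)] on $D(x,c/s)$ the map $f^s$ has the form $A_1$ or $A_2\circ A_1^3$, where the $A_i$ are real-symmetric conformal maps of bounded distortion;
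\item[(c)] if $f^sz\notin\RR$, then $z=\psi(f^sz)$ for a branch $\psi$ of $f^{-s}$ at a real point $x'$ with $d(x,x')\le C\,d(z,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J=D(x,c_1/s)\cap\RR$ with $c_1$ small. By (A1), the intervals $J,\dots,g^sJ$ visit each critical point at most once. For $g=f$ there is at most one visit altogether.

Between visits, Lemma~\ref{schwarz} gives a univalent inverse branch on the round disk over the last interval. It is a $d$-isometry on $\RR$. By Koebe's theorem, it has bounded distortion near the orbit of $x$, changes the $d$-distance to that orbit by a bounded factor, and covers a ball of $d$-radius $c/s$. Together with \eqref{lip} at the visits, this gives (a) and (b).

For (c), take $x'=x$, unless at the time $j$ of the visit $f^jz$ and $x_j$ share no sector. In that case $x_j$ is within $C\,d(z,x)$ of the critical point, and we let $x'$ be the preimage of that point under $f^j$.
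\end{proof}

\subsection{Proof of Theorem~\ref{bounds}}
Let $z^k$ and $x^k$, $k=0,1,\dots$, be a backward orbit and the real backward orbit which it follows. Put $d_k=d(z^k,x^k)$, with $d_0\le\delta_0$. By \eqref{lip}, $d_k\le C_1^kd_0$. Suppose that $t$ is the first index with $td_t>L$. We choose $L$ first and $\delta_0$ afterwards. So we may assume that $t$ is as large as we wish, and that $d_0,\dots,d_t$ are so small that the orbit is defined. For $t/2\le k\le t$ we have $d_k\le CL/t$; we consider only such $k$. The constants below do not depend on $L$.

\smallskip
\noindent\emph{Good angle.} We claim that, for a suitable $A_0$,
\begin{equation}\label{good}
d_k\ge A_0/t\quad\Longrightarrow\quad y(z^k)\ge c\,d_k .
\end{equation}
Suppose $y(z^k)<\eps d_k$, and let $x'$ be the real point $d$-nearest to $z^k$. By (A2), there is $j\le C/d_k<k$ such that an integer lies in the $d$-middle third of $g^j[x^k,x']$. By Lemma~\ref{forward}(a), $z^{k-j}$ is within $C\eps d_k$ of $g^j(x')$. For small $\eps$, the points $z^{k-j}$ and $x^{k-j}$ are then on opposite sides of a critical point and share no sector. This is impossible for a local branch.

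\smallskip
\noindent\emph{Contraction.} For $A\ge A_0$ put
$$J^k=D(x^k,A/t)\cap\RR,\qquad \Lambda_k=1+|z^k-x^k|/|J^k|.$$
By \eqref{qs}, $\Lambda_k\le CL^{K_0}$. Call $k$ \emph{critical} if $J^k$ contains a critical value. In that case the next step is a cube root, and $\Lambda_{k+1}\le C\Lambda_k^{1/3}$.

If no index in $[k,k')$ is critical, then $\Lambda_{k'}\le C\Lambda_k$. Indeed, let $i$ be the first index in $[k,k']$ with $d_i\ge A/t$; if there is none, $\Lambda_{k'}\le C$. We have $\Lambda_i\le C\Lambda_k$ by \eqref{lip}, and $\ang(z^i,J^i)\ge c/\Lambda_i$ by \eqref{good}. Since $t$ is large, Lemma~\ref{schwarz} gives $\ang(z^{k'},J^{k'})\ge c/(2\Lambda_i)$, whence $\Lambda_{k'}\le C\Lambda_i$. These constants do not depend on $A$.

Fix $n$ with $3^n\ge2K_0^2$. Using (A2), fix $A$ so that $[t/2,t)$ contains at least $n$ critical indices. Then $\Lambda_t\le CL^{K_0/3^n}$, and by \eqref{qs}
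$$L<td_t\le CA\,\Lambda_t^{K_0}\le CA\,L^{1/2}.$$
For large $L$ this is a contradiction. \qed

\section{A rigidity estimate}

For $g\in\cF$ let $h=\varphi_g\circ\varphi_f^{-1}$. It conjugates $f$ to $g$ on $\RR$, but it matches the second critical points only if $a(g)=a$.

\begin{thm}\label{rigid}
There are $C,\gamma,P>0$ such that if $g\in\cF$, $0<\tau<1$ and $|a(g)-a|\le\tau^P$, then
$$|h(\tau x)/h(\tau)-x|\le C\tau^\gamma\qquad\text{for }x\in[-1,1].$$
\end{thm}

The proof has three parts: $f$ has many local symmetries, they are inherited by a quasiconformal extension of $h$, and such symmetries force the extension to be nearly linear.

\subsection{Cubic charts}
Let $\sigma(w)=e^{2\pi i/3}w$. A \emph{cubic chart of time $j$} is a univalent map $u:\DD\to\CC$ such that $f^j\circ u\circ\sigma=f^j\circ u$. Its \emph{size} is $|u'(0)|$, and its \emph{orbit} consists of the sets $f^i(u(\DD))$, $i\le j$. A cubic chart pulls back to a cubic chart under any univalent inverse branch of an iterate. In this subsection $d=d_f$.

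\begin{lem}\label{charts}
There are $\kappa,\beta,P_0>0$ such that for each $\delta_1>0$ and all small $\ell$ the following holds. Every disk $B\subset\{|z|<2\ell\}$ of radius $r\ge\ell^{1+\beta}$ contains a cubic chart of size at least $\kappa r$ and time at most $\ell^{-P_0}$, whose orbit stays within $d$-distance $\delta_1$ of the orbit of $0$.
\end{lem}

\begin{proof}
(i) \emph{A small disk of $d$-diameter $\delta$ centered at $x\in\RR$ contains a real-symmetric cubic chart of comparable size, of time at most $C/\delta$, whose orbit stays within $C\delta$ of that of $x$.} Indeed, by (A2) the middle half of its real diameter contains a critical point $x'$ of $f^j$ with $j\le C/\delta$. Apply Lemma~\ref{forward}(a,b) at $x'$ and rescale $A_1^{-1}$.

\smallskip
(ii) \emph{Within bounded hyperbolic distance of any point $z$ of small height there is a cubic chart of size comparable to $|\Im z|$, satisfying the same bounds with $\delta=y(z)$.} Take a chart $u$ from (i) in the disk of radius $|\Im z|$ about $\Re z$. Take a second chart from (i) inside $u(\{|w-\frac12|<\frac1{10}\})$, and move it into the half-plane of $z$ by $u\sigma^{\pm1}u^{-1}$. The result is a cubic chart, whose time is the larger of the two times.

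\smallskip
(iii) Let $z$ be the center of $B$. If $r\ge2|\Im z|$ we use (i), so assume $r<2|\Im z|$. Moving $z$ slightly, we may assume that its orbit avoids $\RR$. Put
$$z_0=z,\qquad y_k=y(z_k),\qquad s_k=\lfloor c/y_k\rfloor,\qquad z_{k+1}=f^{s_k}(z_k).$$
By Lemma~\ref{forward}, $y_{k+1}\le Cy_k$, and $z_k=\psi_k(z_{k+1})$ for a branch $\psi_k$ of $f^{-s_k}$ at a point within $Cy_k$ of $z_k$. By Theorem~\ref{bounds}, $\psi_k$ is defined on a half-disk $\Delta_{k+1}$ of $d$-radius $\delta_0$, and maps it into the half-disk of radius $C|\Im z_k|$ about $\Re z_k$. While the heights remain small, this image lies in $\Delta_k$. Thus $\Psi_k=\psi_0\circ\dots\circ\psi_{k-1}$ is univalent on $\Delta_k$. Set
$$r_k=|\Psi_k'(z_k)|\,|\Im z_k|,\qquad r_0=|\Im z|.$$
The hyperbolic density of $\Delta_{k+1}$ at $z_{k+1}$ is $(1+o(1))/|\Im z_{k+1}|$. That of the small half-disk at $z_k$ is at least $(1+c)/|\Im z_k|$. So $r_{k+1}\le(1-c)r_k$ by the Schwarz lemma.

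Fix a small $\eps$, and let $k$ be the last index with $r_k\ge\eps r$. Then $k\le C\beta\log(1/\ell)+C$. For small $\beta$ this gives $y_i\le C^iy_0\le\ell^{1/(2K_0)}$ for $i\le k+1$, so the heights do remain small.

By Lemma~\ref{forward}(b), $f^{s_i}$ is univalent on the disk of radius $c|\Im z_i|$ about $z_i$, and
\begin{equation}\label{deriv}
|(f^{s_i})'(z_i)|\,|\Im z_i|\asymp\diam D(z_{i+1},y_i).
\end{equation}
Hence, by Koebe's theorem, $\Psi_{k+1}$ also continues univalently to the disk about $z_{k+1}$ of radius $c_2r_k/|\Psi_{k+1}'(z_{k+1})|$, for some $c_2\in(0,1)$. There are two cases.
\begin{itemize}
\item If $r_{k+1}\le c_2\eps r/4$, let $B'$ be the disk about $z_{k+1}$ of radius $c_2\eps r/(2|\Psi_{k+1}'(z_{k+1})|)$. This radius is at least $2|\Im z_{k+1}|$, so (i) gives a chart of comparable size in $B'$.
\item If $c_2\eps r/4<r_{k+1}<\eps r$, take the chart given by (ii) at $z_{k+1}$.
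\end{itemize}
In both cases Koebe's theorem shows that $\Psi_{k+1}$ carries the chart to one of size at least $c\eps r$, lying within $C\eps r$ of $z$. For small $\eps$ it lies in $B$.

It remains to bound the time and the orbit. By \eqref{deriv} and \eqref{qs}, $y_{i+1}\ge c(r_{i+1}/r_i)^{K_0}y_i$. Likewise $B'$ has $d$-diameter at least $c(r/r_k)^{K_0}y_k$. So every $d$-scale we used is at least $c^{k+1}(r/r_0)^{K_0}y_0$, which exceeds a fixed power of $\ell$. This bounds the time.

During each stage the orbit of the chart stays $o(1)$-close to a real orbit as $\ell\to0$, by Theorem~\ref{bounds} and Lemma~\ref{forward}(a). These real orbits are within $d(z,0)+C\sum y_i=o(1)$ of the orbit of $0$.
\end{proof}

\subsection{The pull-back argument}
All quasiconformal maps in this subsection are real-symmetric. We need a standard interpolation.

\begin{lem}\label{sew}
Let $\Psi_0$ be a $K$-quasiconformal map of $\CC$, and let $x\in\RR$. Let $\Psi$ be a $K$-quasiconformal embedding of $\{|z-x|<2r\}$ which equals $\Psi_0$ on the real diameter. Then there is a $K'$-quasiconformal map of $\CC$ which equals $\Psi$ for $|z-x|\le r$, and equals $\Psi_0$ on $\RR$ and for $|z-x|\ge K'r$. Here $K'$ depends only on $K$.
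\end{lem}

\begin{proof}
We may take $\Psi_0=\mathrm{id}$, $x=0$, $r=1$. The map $\Psi$ is uniformly quasisymmetric on $\{|z|\le3/2\}$, so $\Psi(\DD)\subset\{|z|<R/2\}$ with $R=R(K)$. On the boundary of the upper half of $\{1<|z|<R\}$, take $\Psi$ on the inner arc and the identity elsewhere. This is a uniformly quasisymmetric embedding of a quasicircle. Extend it to the interior by the Beurling--Ahlfors theorem, and reflect.
\end{proof}

\begin{prop}\label{pull}
There are $K,\delta_1,c>0$ with the following property. Let $g\in\cF$, $T\ge1$ and $|a(g)-a|\le c/T$. Then there is a $K$-quasiconformal map $H$ of $\CC$, with Beltrami coefficient $\mu$, such that:
\begin{enumerate}
\item $H(0)=0$, and $d_g(H(x),h(x))\le|a(g)-a|$ for real $x$;
\item $u^*\mu$ is $\sigma$-invariant for every cubic chart $u$ of time at most $T$ whose orbit stays within $\delta_1$ of that of $0$.
\end{enumerate}
\end{prop}

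\begin{proof}
The constants $\delta$ and $t$ are fixed in Step 2, independently of $g$ and $T$.

\smallskip
\noindent\emph{Step 1: real conjugacies.} By (A1) there is a piecewise linear circle homeomorphism $\nu$ with slopes in $[\frac12,2]$ and $|\nu-\mathrm{id}|\le|a(g)-a|$ such that
$$\nu(-j\rho)=-j\rho,\qquad \nu(a-j\rho)=a(g)-j\rho\qquad(0\le j\le T+t).$$
Put $\nu_j(x+iy)=\nu(x-j\rho)+j\rho+iy$ and $h_j=\varphi_g\circ\nu_j\circ\varphi_f^{-1}$. These maps are uniformly quasiconformal and $2$-bi-Lipschitz from $d_f$ to $d_g$. They match the critical points, and $h_{j+1}\circ f=g\circ h_j$ on $\RR$.

\smallskip
\noindent\emph{Step 2: lifts.} Let $o_i=f^i(0)$. If $o_i$ is within a fixed small distance of a critical point, write $f=v+u^3$ on all of $\RR$; otherwise write $f=u$. In both cases $u$ is quasisymmetric on $\RR$ and conformal on a disk of fixed size about $o_i$. By Lemma~\ref{sew}, $u$ has a uniformly quasiconformal extension to $\CC$ which is unchanged on half of that disk. This gives a global map $f_i$, equal to $f$ on $\RR$ and near $o_i$. Define $g_i$ near $h_i(o_i)$ in the same way, using the same alternative.

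A quasiconformal map $\Psi_{i+1}$ equal to $h_{i+1}$ on $\RR$ matches the critical values of $f_i$ and $g_i$, if there are any. So it lifts to a quasiconformal map $\Psi_i$ with
$$g_i\circ\Psi_i=\Psi_{i+1}\circ f_i,\qquad \Psi_i=h_i\text{ on }\RR.$$
Each lift multiplies the dilatation by a bounded factor.

Using Theorem~\ref{bounds}, fix $\delta\le\delta_0/4$ so small that the backward orbits considered below stay where $f_i=f$ and $g_i=g$. Then fix $t\ge20L/\delta$.

\smallskip
\noindent\emph{Step 3: tiles.} For $j$ a multiple of $t$, let $\Delta_j=D(o_j,\delta)$. A \emph{tile} is the image $W$ of a closed half of $\Delta_{j+t}$ under a branch $\psi$ of $f^{-t}$ at a point $x$ with $d(x,o_j)\le\delta/10$. There are finitely many tiles. The interior of a tile meets neither $\RR$ nor another tile, since two branches which agree at an interior point coincide. By Lemma~\ref{forward}(c), the tiles cover a ball $D(o_j,\delta_1)$ of fixed radius.

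Lift $h_{j+t}$ successively $t$ times, to obtain $\Psi_j$. On each tile
$$\Psi_j=\tilde\psi\circ h_{j+t}\circ f^t,$$
where $\tilde\psi$ is a branch of $g^{-t}$ at $h_j(x)$. By Theorem~\ref{bounds}, both $W$ and $h_j^{-1}\Psi_j(W)$ lie in $D(o_j,\delta/5)$.

Work in the coordinate $\varphi_f^{-1}$. By Lemma~\ref{sew}, we can modify $h_j^{-1}\Psi_j$ off $D(o_j,\delta/2)$ so that it is the identity on $\RR$ and outside $D(o_j,K'\delta)$. Conjugate the result by a radial bi-Lipschitz map which fixes $D(o_j,\delta/2)$ pointwise and takes $D(o_j,K'\delta)$ onto $\Delta_j$. Composing with $h_j$, we obtain a $K$-quasiconformal map $A_j$ which equals $\Psi_j$ on the tiles, and equals $h_j$ on $\RR$ and outside $\Delta_j$. The constant $K$ is independent of $j$, $g$ and $T$.

\smallskip
\noindent\emph{Step 4: iteration.} Suppose $H_{j+t}$ is $K$-quasiconformal and equals $h_{j+t}$ on $\RR$ and outside $\Delta_{j+t}$. Define
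$$H_j=\tilde\psi\circ H_{j+t}\circ f^t\ \text{ on each tile},\qquad H_j=A_j\ \text{ elsewhere}.$$
The two formulas agree on the boundary of a tile, because $H_{j+t}=h_{j+t}$ on the boundary of each half of $\Delta_{j+t}$. So $H_j$ is a homeomorphism, and by the Bers sewing lemma it is $K$-quasiconformal. It equals $h_j$ on $\RR$ and outside $\Delta_j$. The Beltrami coefficients satisfy $\mu_j=(f^t)^*\mu_{j+t}$ on $D(o_j,\delta_1)$.

Start with $H_j=h_j$ at the first multiple $j\ge T$ of $t$, and let $H=H_0$. Then (1) holds. If $u$ is as in (2) and $j$ is the first multiple of $t$ not less than its time, then $u^*\mu=(f^j\circ u)^*\mu_j$. This is $\sigma$-invariant.
\end{proof}

\subsection{Inflexibility}
The next statement involves no dynamics.

\begin{prop}\label{inflex}
For all $K,\kappa$ there are $C,\gamma_0>0$ with the following property. Let $H$ be a $K$-quasiconformal map of $\CC$ with $H(0)=0$ and Beltrami coefficient $\mu$. Suppose that every disk of radius $r\ge\varepsilon$ in the square $[-1,1]^2$ contains the image of a univalent map $u:\DD\to\CC$ such that $|u'(0)|\ge\kappa r$ and $u^*\mu$ is $\sigma$-invariant. Then, for $\tau=\varepsilon^{\gamma_0}$,
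$$|H(\tau z)/H(\tau)-z|\le C\tau\qquad(|z|\le1).$$
\end{prop}

\begin{proof}
We may assume that $\varepsilon$ is small and $H(1)=1$. Let $\omega$ equal $\bar\partial H$ on the square and $0$ elsewhere. By Bojarski's theorem, $\|\omega\|_p\le C$ for some $p=p(K)>2$. Let $E_k$ denote averaging over the dyadic squares of side $2^{-k}$, and let $n$ be the largest integer with $2^{-n-1}\ge\varepsilon$.

\smallskip
\noindent\emph{Vanishing means.} Let $Q\subset[-1,1]^2$ be a dyadic square of generation $k\le n$, and take $u$ in its inscribed disk. Write $H\circ u=\tilde u\circ\chi$, where $\tilde u$ is conformal and $\chi$ is a $K$-quasiconformal self-map of $\DD$ fixing $0$. Since $u^*\mu$ is invariant, $\chi\sigma\chi^{-1}$ is conformal, and hence equals $\sigma$. Differentiating $\chi\circ\sigma=\sigma\circ\chi$ gives
$$(\bar\partial\chi)\circ\sigma=e^{4\pi i/3}\,\bar\partial\chi .$$
So $\bar\partial\chi$ has integral zero over every disk $\DD_\varrho$ centered at $0$. After a change of variables this reads
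$$\int_{u(\DD_\varrho)}(Z\circ u^{-1})\,\omega=0,\qquad Z=\frac{\tilde u'(0)\,u'(0)}{(\tilde u'\circ\chi)\,u'} .$$
By the theorems of Koebe and Mori, $Z$ is uniformly H\"older on $\DD_{1/2}$, and $Z(0)=1$. Fix $\varrho=\varrho(K)\le\frac12$ so that $\Re Z\ge\frac12$ on $\DD_\varrho$.

Let $w_Q$ be the weight $Z\circ u^{-1}$ on $u(\DD_\varrho)$, extended by zero and normalized to have mean $1$ over $Q$. After rescaling $Q$ to unit size, $w_Q$ is bounded, and uniformly H\"older on each side of a curve of bounded length. Hence, for some fixed $q<1$,
\begin{equation}\label{test}
\int w_Q\,\omega=0,\qquad \|w_Q-E_{k+j}w_Q\|_2\le Cq^j|Q|^{1/2}\quad(j\ge0).
\end{equation}

\smallskip
\noindent\emph{Decay.} Put $e_k=\|E_k\omega\|_2^2$ and $b_k=\|E_{k+1}\omega-E_k\omega\|_2^2=e_{k+1}-e_k$. Expand the integral in \eqref{test} in martingale differences. The mean $\omega_Q$ of $\omega$ over $Q$ then satisfies
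$$|Q|^{1/2}|\omega_Q|\le C\sum_{j\ge0}q^j\,\|E_{k+j+1}\omega-E_{k+j}\omega\|_{L^2(Q)} .$$
Squaring, using the Cauchy--Schwarz inequality and summing over $Q$, we get
$$e_k\le CS_k\quad(k\le n),\qquad\text{where }S_k=\sum_{j\ge0}q^jb_{k+j}.$$
Let $V_k=e_k+S_k\le\|\omega\|_2^2$. Since $S_k=b_k+qS_{k+1}$, for $k<n$ we have
$$V_{k+1}-V_k=(1-q)S_{k+1}\ge cV_{k+1}.$$
Therefore $e_k\le C(1-c)^{n-k}$.

\smallskip
\noindent\emph{Conclusion.} On the square, $H=\Theta+\omega*\frac1{\pi z}$ with $\Theta$ holomorphic. Any translate of the kernel, restricted to the square, is within $C2^{-ck}$ of its $E_k$-average in $L^{p/(p-1)}$. That average has $L^2$ norm at most $C(k+1)$. Thus
$$|H-\Theta|\le C2^{-ck}+C(k+1)\,e_k^{1/2}.$$
Taking $k=\lfloor n/2\rfloor$ gives $|H-\Theta|\le C\varepsilon^{2\gamma_0}$. By compactness of normalized $K$-quasiconformal maps, any limit of the $\Theta$ as $\varepsilon\to0$ is univalent, so $|\Theta'(0)|\ge c$. Finally, $H(z)=\Theta'(0)z+O(\tau^2)$ for $|z|\le\tau$.
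\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We may assume that $\tau$ is small. Write $\tau=\ell^{1+\beta\gamma_0}$. If $P>P_0$, Proposition~\ref{pull} applies with $T=\ell^{-P_0}$. By Lemma~\ref{charts}, the map $z\mapsto H(\ell z)$ satisfies the hypothesis of Proposition~\ref{inflex} with $\varepsilon=\ell^\beta$. This gives the estimate for $H$ in place of $h$. On $\RR$ we have $|H-h|\le C\tau^{P/K_0}$, while $h(\tau)\ge c\tau^{K_0^2}$. So for large $P$ the estimate passes to $h$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

Fix $M>1$. Since $|\theta_n|\asymp1/q_n$, Lemma~\ref{forward}(a) shows that both maps of $\cR^ng$ are holomorphic and uniformly bounded near $[-M,M]$, on a neighborhood independent of $n$ and $g\in\cF$.

\begin{prop}\label{close}
There are a neighborhood $\Omega$ of $[-M,M]$ and $C,\gamma,P>0$ such that
$$\sup_\Omega|\cR^ng-\cR^nf|\le Ce^{-\gamma n}\quad\text{whenever }g\in\cF\text{ and }|a(g)-a|\le e^{-Pn}.$$
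\end{prop}

\begin{proof}
By \eqref{qs}, $|\lambda_n|$ lies between two decaying exponentials. The map $x\mapsto h(\lambda_n(f)x)/\lambda_n(g)$ conjugates $\cR^nf$ to $\cR^ng$ and fixes $0$ and $-1$. By Theorem~\ref{rigid}, it is exponentially close to the identity on any fixed interval. So the two pairs are exponentially close on $[-M,M]$. The two-constants theorem extends this to a complex neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\zeta$ have type $\cC$, let $g$ be a gluing of $\zeta$, and take $\cF=\{f,g\}$. By \eqref{germ} and Proposition~\ref{close}, $\cR^n\zeta$ is exponentially close to $\cR^nf$. Applying this to $\zeta=\cR^mf$, we see that $\cR^{mj}f$ converges exponentially to an analytic pair $\zeta_*$. So does $\cR^{mj}\zeta$ for every $\zeta$ of type $\cC$.

Along a subsequence, the rescaled linearizations of $f$ converge to a quasisymmetric map conjugating $(x+\rho,x-1)$ to $\zeta_*$. Hence the integers $r$ in the definition of $\cR^m$ are constant near $\zeta_*$, and $\cR^m\zeta_*=\zeta_*$ by continuity.

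By Lemma~\ref{forward}(b), the critical points of $\eta$, $\xi$ and $\eta\xi$ near $[-M,M]$ are real, cubic and uniformly separated for the pairs $\cR^{mj}f$. By (A1), those of $\xi$ stay away from $\eta(0)$. By Hurwitz's theorem, the critical points of $\zeta_*$ are exactly their limits, and are cubic. In the linearizing coordinate, the critical points of $F_{\cR^{mj}f}$ are $0$ and $a$ modulo $1$ for every $j$. So $\zeta_*$ has type $\cC$.
\end{proof}

\section{Cylinder renormalization}\label{sec:cyl}

\subsection{The Banach manifold}
Let $U$ be a strip $\{|\Im z|<r\}$. Consider the affine Banach space of maps $g$ which are holomorphic in $U$, continuous in $\overline U$, and commute with $z+1$, with the uniform norm. Near a bi-cubic map $g_0$, the function $g''$ has a unique zero $c_g$ close to $c_{g_0}$, which depends analytically on $g$. The equations
$$g'(0)=g''(0)=g'(c_g)=0$$
have the independent differentials $v'(0)$, $v''(0)$, $v'(c_{g_0})$. So they define a complex submanifold, whose real points near $g_0$ are exactly the bi-cubic maps. This gives the manifold $\bB_U$ and its complexification.

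\subsection{The canonical chart}
For the pair $\cR^ng$, let $\psi$ be the branch of $\xi^{-1}$ at $\eta(0)$ in the upper half-plane. By Theorem~\ref{bounds}, it is defined on a half-disk whose radius tends to infinity with $n$, and its image lies in a fixed disk $\{|z|<M\}$. We use this $M$ in Proposition~\ref{close}. The argument given there applies to $\psi$ near $\xi\eta(0)$, and the two-constants theorem extends the estimate to compact subsets of $\HH$.

So $\zeta_*=(\eta_*,\xi_*)$ comes with a univalent map $\psi_*:\HH\to\HH\cap\{|z|<M\}$, and $\xi_*(\psi_*(z))=z$ whenever $\psi_*(z)\in\Omega$. An orbit of $\psi_*$ cannot converge to a real point, since $\xi_*$ has no real fixed points. By the Denjoy--Wolff theorem, $\psi_*$ has an attracting fixed point $p\in\HH$. Let $\Xi$ be its Koenigs coordinate, which is univalent on $\HH$.

Fix some gluing chart for $\zeta_*$, and let $\Pi$ be a thin rectangle around $I_{\zeta_*}$ in this chart. Identifying its ends by $\xi_*$ gives an annulus. On the upper half of $\Pi$, a branch of $\log\Xi$ satisfies
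$$\log\Xi\circ\psi_*=\log\Xi+\tau\quad\text{near the left end},\qquad e^\tau=\psi_*'(p).$$
So $\tau^{-1}\log\Xi$ maps the upper half of the annulus into $\CC/\ZZ$, with degree one on the fundamental group.

This map is injective. Indeed, two points with the same image satisfy $z'=\psi_*^n(z)$ for some $n\ge0$. Then $z',\psi_*^{n-1}(z),\dots,z$ are successive images of $z'$ under $\xi_*$. As $\xi_*$ moves $I_{\zeta_*}$ out of $[-M,M]$ in finitely many steps, $n$ is bounded. For thin $\Pi$, this leaves only $n=0$ and the identification of the ends.

We can therefore attach a half-cylinder to the top edge of the annulus by this map, and symmetrically to the bottom edge. The resulting Riemann surface is isomorphic to $\CC/\ZZ$.

Fix a large hyperbolic disk $Y\subset\HH$ about $p$ which contains the top edge. From now on a pair is given together with continuations of $\xi^{-1}$ to $Y$ and to its mirror image. The distance between pairs is the uniform distance on these two disks and on $\Omega$. Since $\psi_*(Y)\Subset Y$, the fixed points and Koenigs coordinates persist for all $\zeta$ near $\zeta_*$, real or not, and vary analytically. We obtain a cylinder $X_\zeta$. \emph{Define $\Phi_\zeta$ to be its uniformizing coordinate}, normalized by $\Phi_\zeta(0)=0$ and $\Phi_\zeta\circ\xi=\Phi_\zeta-1$.

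The cylinder $X_\zeta$ takes the place of the quotient of a fundamental crescent in \cite{Ya2,Ya3}. The crescent itself is not needed.

\begin{lem}\label{glue}
There is a strip $U'$ such that, for $\zeta$ near $\zeta_*$:
\begin{enumerate}
\item[(a)] $\Gamma\zeta$ is holomorphic in $U'$, is real if $\zeta$ is real, varies analytically in analytic families of pairs, and is a Lipschitz function of $\zeta$;
\item[(b)] $\Gamma\zeta$ does not change if $\zeta$ is conjugated by a conformal map which fixes $0$ and is close to the identity on a large disk.
\end{enumerate}
\end{lem}

\begin{proof}
In the fixed chart, write $\xi(z)=z-1+w(z)$ near the right end of $\Pi$. Put
$$A(z)=z+\chi(\Re z)\,w(z+1),$$
where $\chi$ is a fixed cutoff function equal to $1$ near the left end and supported close to it. Then $A$ carries the identification of the ends for $\zeta_*$ to the one for $\zeta$. Near the top and bottom edges, in the coordinates of the half-cylinders, $A$ is the identity plus a $C^1$-small term. Multiplying that term by a fixed cutoff extends $A$ to a diffeomorphism $X_{\zeta_*}\to X_\zeta$.

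The Beltrami coefficient of $A$ is small and compactly supported, and it is analytic and Lipschitz in $\zeta$. By the Ahlfors--Bers theorem, the same dependence holds for the normalized solution $S:X_{\zeta_*}\to\CC/\ZZ$ of the Beltrami equation. Now $\Phi_\zeta=S\circ A^{-1}$. In the fixed chart, Cauchy's formula over a fixed contour reads
$$\Phi_\zeta(z)=\frac1{2\pi i}\oint\frac{S\,dA}{A-z},$$
so $\Phi_\zeta$ is analytic and Lipschitz in $\zeta$ on a fixed neighborhood of $I_{\zeta_*}$. The commutation relation shows that the two formulas for $\Phi_\zeta\circ F_\zeta\circ\Phi_\zeta^{-1}$ fit together. This proves (a).

A conjugacy as in (b) respects the inverse branches and, up to a factor, their Koenigs coordinates. So it induces an isomorphism of the cylinders, which is the identity in the normalized coordinates.
\end{proof}

\subsection{The operator}
The map $f_*=\Gamma\zeta_*$ has type $\cC$, and from now on $f=f_*$. Fix a strip $U$ with $\overline U\subset U'$, and let $N$ be a large multiple of $m$. Then all the pairs $\cR^{jN}f_*$, $j\ge1$, are close to $\zeta_*$.

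By Lemma~\ref{forward}(a) and Theorem~\ref{bounds}, the orbits which define $\cR^Nf_*$ stay well inside $U$. Those which define the inverse branches on $Y$ and its mirror image are non-real, and so avoid the critical values. Hence the same compositions define $\cR^Ng$, analytically, for all $g$ near $f_*$. Thus
$$\cren g=\Gamma(\cR^Ng)$$
is analytic. Its values have cubic critical points at $0$ and near $c_{f_*}$. Since they extend to $U'$, the derivative of $\cren$ is compact by Montel's theorem.

By \eqref{germ} and Lemma~\ref{glue}(b), $\cren(\Gamma\zeta)=\Gamma(\cR^N\zeta)$, provided $\zeta$ and $\cR^N\zeta$ are close to $\zeta_*$ and the left side is defined. In particular $\cren f_*=f_*$, and
\begin{equation}\label{iterate}
\cren^jg=\Gamma(\cR^{jN}g)
\end{equation}
as long as the pairs stay close to $\zeta_*$ and the iterates are defined. This proves Theorem~\ref{main2}(1).

\section{The stable set of $f_*$}

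All maps are now real. Take the maps with rotation number $\rho$ in a small ball about $f_*$ in $\bB_U$, and let $\cF$ be their closure in a thinner strip. This is a compact family of bi-cubic maps. Reading $g+s$ in the coordinate $\varphi_g^{-1}$ and using \eqref{qs}, we get
\begin{equation}\label{holder}
|\rho(g+s)-\rho|\ge c|s|^{K_0}\qquad(g\in\cF,\ |s|\le1).
\end{equation}
The rotation number is continuous and monotone. So for every $g$ near $f_*$ there is a unique $s(g)$ with $\rho(g+s(g))=\rho$. It is continuous in $g$, and $|s(g)|\le\|g-f_*\|$.

\begin{lem}\label{stable}
For every small neighborhood $\cV$ of $f_*$ there are a neighborhood $\cV'\subset\cV$ and $C,\gamma,P>0$ such that:
\begin{enumerate}
\item[(a)] If $\cren^jg\in\cV$ for $0\le j\le k$, then $|\rho(g)-\rho|\le2^{-k}$. If in addition $\rho(g)=\rho$, then $|a(g)-a|\le2^{-k}$.
\item[(b)] If $g\in\cV'$, $\rho(g)=\rho$ and $|a(g)-a|\le e^{-Pk}$, then for $j\le k$ we have $\cren^jg\in\cV$ and $\|\cren^jg-f_*\|\le Ce^{-\gamma j}$.
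\end{enumerate}
\end{lem}

\begin{proof}
(a) For $g\in\cV$, the first $N$ terms of the continued fraction of $\rho(g)$ are those of $\rho$, and the remainder is $\rho(\cren g)$. Hence $|\rho(g)-\rho|\le\frac12|\rho(\cren g)-\rho|$. If $\rho(g)=\rho$, then \eqref{type} gives $a(g)-a=\theta_N\,(a(\cren g)-a)$, where $|\theta_N|<\frac12$.

(b) By Proposition~\ref{close}, the distance between $\cR^{jN}g$ and $\cR^{jN}f_*$ is at most $Ce^{-\gamma j}$ for $j\le k$. For each fixed $j$ it tends to $0$ as $g\to f_*$. So it is uniformly small if $\cV'$ is small. Since $\Gamma(\cR^{jN}f_*)=f_*$, the claim follows by induction from \eqref{iterate} and Lemma~\ref{glue}(a).
\end{proof}

Thus, near $f_*$, the orbit of $g$ remains in $\cV$ forever if and only if $g\in S_*$.

\section{Hyperbolicity of $f_*$}

Let $\cL=D\cren|_{f_*}$. This operator is compact, so hyperbolicity amounts to the following statement.

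\begin{prop}\label{neutral}
$\cL$ has no eigenvalue of modulus one.
\end{prop}

\begin{proof}
Suppose it has one. Then there is a real vector $v$ with $\|\cL^jv\|\asymp1$ for $j\ge0$. We first construct long orbits which stay at a polynomially small distance from $f_*$.

In a chart centered at $f_*$ we have $\cren(x)=\cL x+O(\|x\|^2)$. The linear system $x_{j+1}-\cL x_j=b_j$, $0\le j<k$, has a linear solution operator of norm at most $Ck^p$ in the supremum norm, for some fixed $p$. To obtain it, sum forwards on the spectral subspace of the closed unit disk, and backwards on the unstable subspace. Put $\eps=k^{-p-1}$. For large $k$, the contraction principle gives an orbit $x_j=\eps\cL^jv+O(k^p\eps^2)$. Its initial point $g$ satisfies
\begin{equation}\label{slow}
\|\cren^jg-f_*\|\asymp k^{-p-1}\qquad(0\le j\le k).
\end{equation}

By Lemma~\ref{stable}(a), $|\rho(g)-\rho|\le2^{-k}$. Let $\tilde g=g+s(g)$. Applying \eqref{holder} to $\tilde g$ gives $|s(g)|\le C2^{-k/K_0}$. Since $\cren$ is Lipschitz, the orbits of $g$ and $\tilde g$ stay within $Ce^{-ck}$ of each other for $ck$ steps. By Lemma~\ref{stable}(a) again, $|a(\tilde g)-a|\le Ce^{-ck}$. Now Lemma~\ref{stable}(b) shows that for some $j$ proportional to $k$, the map $\cren^j\tilde g$ is exponentially close to $f_*$. So is $\cren^jg$, which contradicts \eqref{slow}.
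\end{proof}

By the stable manifold theorem \cite{Ir}, the maps whose orbits remain in a small neighborhood of $f_*$ form an analytic submanifold. Its codimension is the dimension $n_u$ of the unstable subspace. By Lemma~\ref{stable}, it coincides with $S_*$ near $f_*$. The next statement therefore completes the proof of Theorem~\ref{main2}.

\begin{prop}
$n_u=2$.
\end{prop}

\begin{proof}
The constant vector field $1$ is not tangent to $S_*$. Otherwise $S_*$ would contain maps $f_*+s+o(s)>f_*+s/2$, contrary to \eqref{holder}. Let $\bB^0=\{g\in\bB_U:g(0)=f_*(0)\}$, and project $S_*$ to $\bB^0$ along the constants. Near $f_*$, the image is a submanifold $Z\subset\bB^0$ of codimension $n_u-1$. It is the zero set of the continuous function
$$\alpha(g)=a(g+s(g))-a .$$
If $\alpha$ takes both signs in every neighborhood of $f_*$, then $Z$ locally disconnects $\bB^0$. This forces $n_u-1=1$.

To find both signs, consider the analytic circle homeomorphisms $g_b$, $b\in[0,1]$, defined by
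$$g_b'(x)=C_b\sin^2(\pi x)\,\sin^2(\pi(x-b)),\qquad \rho(g_b)=\rho,$$
where $C_b$ makes the degree one. They depend continuously on $b$, and are bi-cubic for $0<b<1$. By Theorem~\ref{HS}, the number $a(g_b)=\varphi_{g_b}^{-1}(b)$ varies continuously from $0$ to $1$. Let $b_-$ and $b_+$ be the first and last parameters with $a(g_b)=a$. Then $a(g_b)<a$ for $b<b_-$, and $a(g_b)>a$ for $b>b_+$.

By Theorem~\ref{main1} and \S\ref{sec:cyl}, $\Gamma(\cR^{kN}g_{b_\pm})\to f_*$ as $k\to\infty$. Fix a large $k$. For $b$ close to $b_\pm$, the map $\Gamma(\cR^{kN}g_b)$ is still close to $f_*$ and has rotation number $\rho$. By \eqref{type}, its second invariant is $a+(a(g_b)-a)/\theta_{kN}$. Taking $b$ just below $b_-$ and just above $b_+$ gives both signs.
\end{proof}

\end{document}
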